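\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gon}{\mathrm{gon}}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title[Galois images over cyclotomic towers]
{Uniform lower bounds for the Galois images of elliptic curves
over cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite set of primes and let $\Q_S$ be the field generated by
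the roots of unity of $p$-power order for $p\in S$.
Arai, and Cadoret and Tamagawa, bounded the $p$-adic Galois images of
elliptic curves without complex multiplication uniformly over a number field,
and over number fields of bounded degree.
We prove such a bound over all extensions of degree at most $d$ of the
infinite extension $\Q_S$.
Outside a finite set of $j$-invariants, the image has index at most $404d$
in $\prod_{p\in S}\SL_2(\Z_p)$, and $404$ cannot be replaced by a number
smaller than $120$.
A bound linear in $d$ holds with no exception once the degree of the
$j$-invariant over $\Q$ exceeds an effective polynomial in $d$.
\end{abstract}

\maketitle

\section{Introduction}

For a subfield $k$ of $\Qb$, write $\G_k=\Gal(\Qb/k)$.
An elliptic curve $E$ over $k$ and a prime $p$ give a representation
$$\rho_{E,p}:\G_k\longrightarrow\GL_2(\Z_p)$$
on the Tate module of $E$.
We call $E$ non-CM if it has no complex multiplication over $\Qb$.
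For such a curve over a number field the image is open by a theorem of Serre.
Arai made this uniform in $E$.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Ar}}]\label{arai}
Let $K$ be a number field and $p$ a prime.
There is an integer $n$, depending on $K$ and $p$, such that
$\rho_{E,p}(\G_K)\supseteq 1+p^n\M_2(\Z_p)$ for all non-CM elliptic curves
$E$ over $K$.

Moreover, there is an integer $n\geq0$, depending only on $p$, such that for
every number field $K$ we have
\begin{equation}\label{contain}
\rho_{E,p}(\G_K)\supseteq(1+p^n\M_2(\Z_p))^{\det=1}
\end{equation}
for all $E$ over $K$ with $j(E)$ outside a finite subset of $K$.
\end{theorem}

For $n=0$ the right-hand side of (\ref{contain}) means $\SL_2(\Z_p)$.
Cadoret and Tamagawa \cite{CT} showed that the first integer can be chosen
to depend on $K$ only through $[K:\Q]$.

In this paper we allow fields of unbounded degree.
Throughout, $S$ is a non-empty finite set of primes, and
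$$\Q_S:=\Q(\mu_{p^\infty}\,;\,p\in S),\qquad \Z_S:=\prod_{p\in S}\Z_p,\qquad
\rho_{E,S}:=\prod_{p\in S}\rho_{E,p}.$$
If $L\supseteq\Q_S$ and $E$ is an elliptic curve over $L$, then
$\rho_{E,S}(\G_L)$ lies in $\SL_2(\Z_S)$. We put
$$i(E/L):=[\SL_2(\Z_S):\rho_{E,S}(\G_L)].$$

\begin{theorem}\label{bound1}
Let $d\geq1$. There is a constant $I(S,d)$ such that
$$i(E/L)\leq I(S,d)$$
for every extension $L/\Q_S$ of degree at most $d$ and every non-CM elliptic
curve $E$ over $L$.
In particular, there is an integer $n$ depending only on $S$ and $d$ such that
$\rho_{E,p}(\G_L)\supseteq(1+p^n\M_2(\Z_p))^{\det=1}$ for all such $L$ and
$E$ and all $p\in S$.
\end{theorem}

Thus, for an arbitrary number field $K$, a single $n$ gives (\ref{contain})
for all non-CM curves over all the layers $K(\mu_{p^r})$.
The curves are not assumed to come from $K$.

Theorem \ref{bound1} will follow from the next result, in which the constant
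depends neither on $S$ nor on $L$.

\begin{theorem}\label{bound2}
Let $d\geq1$. There is a finite set $\Sigma(S,d)\subseteq\Qb$ such that
$$i(E/L)\leq404\,d$$
for every extension $L/\Q_S$ of degree at most $d$ and every elliptic curve
$E$ over $L$ with $j(E)\notin\Sigma(S,d)$.
The statement becomes false if $404$ is replaced by a number smaller than $120$.
\end{theorem}

The set $\Sigma(S,d)$ comes from a theorem of Faltings and is not effective.
If we enlarge the constant $404$, we can replace it by an effective condition
on the degree of $j(E)$.

\begin{theorem}\label{bound3}
Let $s=\sharp S$ and let $q$ be the least odd prime not in $S$.
There is an effectively computable constant $c(S)$ with the following property.
Let $L/\Q_S$ be an extension of degree at most $d$ and let $E$ be a non-CM
elliptic curve over $L$. If $[\Q(j(E)):\Q]>c(S)\,d^{262}$, then
$$i(E/L)\leq202\cdot2^s(q+1)\,d.$$
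\end{theorem}

For number fields these results read as follows.

\begin{corollary}\label{nf}
Let $K$ be a number field, put $d=[K:K\cap\Q_S]$, and let $E$ be a non-CM
elliptic curve over $K$. Then
$$[\GL_2(\Z_S):\rho_{E,S}(\G_K)]\leq
\begin{cases}
I(S,d)\,[K\cap\Q_S:\Q]&\text{always},\\
404\,[K:\Q]&\text{if $j(E)\notin\Sigma(S,d)$},\\
202\cdot2^s(q+1)\,[K:\Q]&\text{if $[\Q(j(E)):\Q]>c(S)\,d^{262}$}.
\end{cases}$$
\end{corollary}

Let $n(p)$ be the least integer for which the second part of
Theorem \ref{arai} holds. Arai found $n(p)$ for $p\geq7$ and proved
$n(5)\leq3$, $n(3)\leq5$ and $n(2)\leq11$.
When $d=1$, passing to the tower costs nothing in the exponent.

\begin{theorem}\label{exact}
We have
$$n(p)=\begin{cases}
0&\text{if $p\geq23$},\\
1&\text{if $p=19,17,13,11$},\\
2&\text{if $p=7,5$},\\
3&\text{if $p=3$},\\
6&\text{if $p=2$}.
\end{cases}$$
For every $S$, the inclusion (\ref{contain}) holds with $K=\Q_S$ and $n=n(p)$
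for all $E$ over $\Q_S$ with $j(E)$ outside a finite set.
No smaller $n$ has this property for every $S$.
\end{theorem}

\begin{remark}
Over a number field, the upper bounds for $n(p)$ follow quickly from the
tables of Cummins and Pauli \cite{CP}; compare \cite{SZ} for the field $\Q$.
Likewise, for fields of bounded degree over $\Q$, a linear bound outside a
finite set is a familiar consequence of the theorems of Frey \cite{Fr} and
Abramovich \cite{Ab}.
What is added here is the uniformity along the tower and the effective
Theorem \ref{bound3}.

Turcas \cite{Tu} has recently deduced from the Bombieri--Lang conjecture a
bound for the adelic index in terms of $[K:\Q]$. He also reports an
announcement by Alp\"oge of a proof of that conjecture and of an explicit
answer to Serre's uniformity question.
These bounds depend on the degree over $\Q$, so they give no uniformity in a
tower. We do not use them.
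\end{remark}

\begin{remark}
The study of points on modular curves in a tower through Mordell--Weil groups
goes back to Mazur \cite{Ma}.
Our Proposition \ref{nonvan} is a version of Rohrlich's non-vanishing theorem
\cite{Ro1,Ro2} which is polynomial in the level. Its proof uses Rohrlich's
average over Galois conjugates, with a mollifier as in Chinta \cite{Ch}.
The device of killing a torsion class by an Eichler--Shimura operator and then
appealing to the gonality is used in \cite{DKSS}.
\end{remark}

\begin{remark}
The strongest statement in this direction would be Theorem \ref{bound1} for a
fixed $p$ with $\Q_S$ replaced by the maximal abelian extension of $\Q$.
We do not prove it, since Proposition \ref{nonvan} needs the order of a
character to be comparable with its conductor.
Nor do we prove that the exponent $n(p)$ works over $K\Q_S$ for non-abelian $K$.
The constant $I(S,d)$ remains ineffective, because of the $j$-invariants of
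degree at most $c(S)d^{262}$.
\end{remark}

The paper is arranged as follows.

In Section 2 we collect some group theory, and deduce Theorem \ref{bound1} and
Corollary \ref{nf} from Theorems \ref{bound2} and \ref{bound3}.

In Section 3 we attach to a curve with small Galois image a point of small
degree on a modular curve $X_H$ of large gonality and controlled level.

In Section 4 we prove the non-vanishing of twisted $L$-values. Together with
Kato's theorem, it controls the Jacobian of $X_H$ over $\Q_S$.

In Section 5 we show that a divisor of small degree on $X_H$ over $\Q_S$
descends to a fixed layer of the tower.

In Section 6 we prove Theorems \ref{bound2}, \ref{bound3} and \ref{exact}.

\section{Deduction of Theorem \ref{bound1}}

An \emph{$S$-number} is a positive integer whose prime factors lie in $S$.
For an $S$-number $N$, let $\Gamma(N)$ be the kernel of
$\SL_2(\Z_S)\to\SL_2(\Z/N\Z)$.
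Let $P$ be the largest prime in $S$. Put $N_0=2\prod_{p\in S}p$ if $2\in S$,
and $N_0=\prod_{p\in S}p$ otherwise.

\begin{lemma}\label{level}
An open subgroup $H\subseteq\SL_2(\Z_S)$ of index $i$ contains $\Gamma(N)$ for
some $S$-number $N$ with $N_0\mid N$ and $N\leq N_0i$.
\end{lemma}

\begin{proof}
The group $\Gamma(N_0)$ is a product of pro-$p$ groups $\Gamma_p$ $(p\in S)$.
Hence $H\cap\Gamma(N_0)=\prod H_p$, where $H_p$ has some index $p^{a_p}$ in
$\Gamma_p$, and $\prod p^{a_p}\leq i$.
There is a subnormal series from $H_p$ to $\Gamma_p$ with quotients of order
$p$, so $H_p$ contains all $p^{a_p}$-th powers of elements of $\Gamma_p$.
By the exponential and the logarithm, these powers form the $p$-component of
$\Gamma(N_0p^{a_p})$. Take $N=N_0\prod p^{a_p}$.
\end{proof}

\begin{lemma}\label{enlarge}
Let $I\geq1$ and let $G\subseteq\SL_2(\Z_S)$ be a closed subgroup whose index
is greater than $2I$, possibly infinite.
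Then $G$ lies in a subgroup $H$ of index greater than $I$ which contains $-1$
and $\Gamma(N)$, for some $S$-number $N$ with $N_0\mid N$ and $N\leq N_0P^3I$.
\end{lemma}

\begin{proof}
Choose $S$-numbers $1=M_0,M_1,M_2,\dots$ such that each $M_{k+1}/M_k$ is a
prime and every $S$-number divides some $M_k$.
The groups $H_k=\pm G\,\Gamma(M_k)$ decrease to $\pm G$, whose index is
greater than $I$. We have $[H_k:H_{k+1}]\leq P^3$.
So the first $H_k$ of index greater than $I$ has index at most $P^3I$.
Apply Lemma \ref{level} to it.
\end{proof}

\begin{lemma}\label{lift}
Let $G$ be a closed subgroup of $\SL_2(\Z_p)$ and let $k\geq0$.
Assume $k\geq1$ if $p=3$, and $k\geq2$ if $p=2$.
If $\pm G$ contains $(1+p^k\M_2(\Z_p))^{\det=1}$ modulo $p^{k+1}$, then
$G\supseteq(1+p^n\M_2(\Z_p))^{\det=1}$, where $n=k$ for odd $p$ and $n=k+1$
for $p=2$.
\end{lemma}

\begin{proof}
Write $U_k=(1+p^k\M_2(\Z_p))^{\det=1}$.
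For $k\geq1$ the Frattini subgroup of $U_k$ is $U_{k+1}$, so
$\pm G\supseteq U_k$. For $k=0$ the same inclusion is \cite[IV-23]{Se1}.
Hence $G$ contains the squares of the elements of $U_k$.
These topologically generate $U_k$ if $p$ is odd, and $U_{k+1}$ if $p=2$.
\end{proof}

\begin{proposition}
Theorem \ref{bound2} implies Theorem \ref{bound1}.
Together with Theorem \ref{bound3}, it implies Corollary \ref{nf}.
\end{proposition}

\begin{proof}
For each non-CM value $j\in\Sigma(S,d)$ choose a curve $E_j$ over $\Q(j)$ with
this invariant. By \cite{Se2}, the group $\rho_{E_j,S}(\G_{\Q(j)})$ is open in
$\GL_2(\Z_S)$. Its intersection with $\SL_2(\Z_S)$ is the image of
$\G_{\Q_S(j)}$, so $i_j:=i(E_j/\Q_S(j))$ is finite.
Suppose that $E/L$ has invariant $j$. Then $E\cong E_j$ over an extension
$L'/L$ of degree at most $2$, and $[L':\Q_S(j)]\leq2d$.
Therefore $i(E/L)\leq i(E_j/L')\leq2d\,i_j$.
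We take $I(S,d)$ to be the maximum of $404d$ and these finitely many numbers.
The last assertion of Theorem \ref{bound1} follows from Lemma \ref{level}.

In the situation of Corollary \ref{nf} we have $[K\Q_S:\Q_S]=d$.
The determinant of $\rho_{E,S}$ is the cyclotomic character, so
$$[\GL_2(\Z_S):\rho_{E,S}(\G_K)]=[K\cap\Q_S:\Q]\cdot i(E/K\Q_S).$$
The corollary follows because $d\,[K\cap\Q_S:\Q]=[K:\Q]$.
\end{proof}

\section{Modular curves}

Fix a compatible system of primitive roots of unity $\zeta_N$.
For an $S$-number $N\geq3$, let $X(N)$ be the complete modular curve over
$\Q(\mu_N)$ which classifies elliptic curves with a basis of the $N$-torsion
of Weil pairing $\zeta_N$.
Let $H\subseteq\SL_2(\Z_S)$ be a subgroup containing $-1$ and $\Gamma(N)$.
Put $X_H=X(N)/H$ and let $J_H$ be its Jacobian.
The curve $X_H$ is geometrically connected over $\Q(\mu_N)$, and its cusps are
rational over that field.

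For $E$ over $L\supseteq\Q_S$, we write $\rho_{E,S}$ in a basis whose Weil
pairing is $(\zeta_N)_N$. If $\rho_{E,S}(\G_L)\subseteq H$, then the
$H$-orbit of this basis modulo $N$ is stable under $\G_L$.
It gives a point of $X_H(L)$ lying over $j(E)$.

Let $\gon(X)$ be the least degree of a non-constant function on a curve $X$
over $\Qb$. We use three known results.

\begin{theorem}[Abramovich \cite{Ab}]\label{gon}
We have $\gon(X_H)>[\SL_2(\Z_S):H]/101$.
\end{theorem}

Indeed, Abramovich proves $\gon(X_H)\geq\frac{\lambda_1}{24}[\SL_2(\Z_S):H]$,
where $\lambda_1$ is a lower bound for the non-zero spectrum of the Laplacian
on congruence quotients. By Kim and Sarnak \cite{KS} one may take
$\lambda_1=975/4096$.

\begin{theorem}[Faltings \cite{Fa1,Fa2}, Frey \cite{Fr}]\label{frey}
Let $X$ be a smooth projective geometrically connected curve over a number
field $F$. If $X$ has genus at least $2$, then $X(F)$ is finite.
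If $\gon(X)>2d$, then $X$ has only finitely many points of degree at most $d$
over $F$.
\end{theorem}

\begin{theorem}[Cummins--Pauli \cite{CP}]\label{tables}
Let $\Gamma\subseteq\SL_2(\Z)$ be a congruence subgroup containing $-1$, of
genus at most $1$ and of prime power level.
Then its level divides one of $32$, $27$, $25$, $49$, $11$, $13$, $17$, $19$.
\end{theorem}

We relate $J_H$ to newforms by the following lemma.

\begin{lemma}\label{cover}
There is a surjective homomorphism $J_1(N^2)\to J_H$ defined over $\Q(\mu_N)$.
\end{lemma}

\begin{proof}
Let $P_1$ be a point of order $N^2$ on $E$, and choose $P_2\in E[N]$ with
$e_N(NP_1,P_2)=\zeta_N$. The images of $P_1$ and $P_2$ in
$E/\langle NP_1\rangle$ do not depend on the choice of $P_2$. They form a
basis of the $N$-torsion with Weil pairing $\zeta_N$.
This defines a non-constant morphism $X_1(N^2)\to X(N)\to X_H$ over $\Q(\mu_N)$.
\end{proof}

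\section{Non-vanishing of twisted $L$-values}

In this section $f=\sum a_ne(nz)$ is a normalized newform of weight $2$ on
$\Gamma_1(M)$, where $e(z)=e^{2\pi iz}$.
For a primitive Dirichlet character $\chi$, let $L(f,\chi,s)$ be the entire
function defined by $\sum a_n\chi(n)n^{-s}$.
The conductor of $\chi$ need not be prime to $M$.
Implied constants are effective, and depend at most on $S$ and on an
arbitrarily small $\varepsilon>0$.
We use Deligne's bound $|a_n|\leq\sigma_0(n)\sqrt n$, where $\sigma_0(n)$ is
the number of divisors of $n$.

\begin{proposition}\label{nonvan}
There is an effectively computable constant $c_1=c_1(S)\geq1$ such that
$L(f,\chi,1)\ne0$ for every $M$, every $f$ as above, and every primitive
character $\chi$ whose conductor is an $S$-number $m\geq c_1M^{130}$.
\end{proposition}

We need three lemmas. For $\gamma\in\SL_2(\Z)$, the form $f|_2\gamma$ depends
only on $\gamma\bmod M$ and has an expansion
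$\sum_{k\geq1}b_k(\gamma)e(kz/M)$.

\begin{lemma}\label{coeff}
We have $b_k(\gamma)\ll M^2k$.
\end{lemma}

\begin{proof}
The function $\phi(z)=\im z\cdot|f(z)|$ is invariant under $\Gamma_0(M)$, and
$|a_n|\leq2n$ gives $\phi(z)\ll1/\im z$.
Every $z$ is $\Gamma_0(M)$-equivalent to a point $\gamma w$, where $w$ lies in
the standard fundamental domain and the bottom row of $\gamma\in\SL_2(\Z)$ has
entries of size at most $M$.

By the maximum principle in the variable $e(w/M)$, the function
$e^{2\pi y/M}\sup_x|(f|_2\gamma)(x+iy)|$ is non-increasing in $y$.
Also $ye^{-2\pi y/M}$ decreases for $y\geq M$.
So, in bounding the supremum of $\phi$, we may assume $\im w\leq M$.
Then $\im\gamma w\gg M^{-3}$, and we get $\phi\ll M^3$ everywhere.
Hence $b_k(\gamma)\ll e^{2\pi ky/M}M^3/y$ for all $y>0$. Take $y=M/k$.
\end{proof}

\begin{lemma}\label{afe}
Let $m\geq2$ and put $Y=m^{7/4}$. There is a function $B$ on $\Z/m\Z$ with
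$B(h)\ll M^{6+\varepsilon}m^{-1/8+\varepsilon}$ such that, for every primitive
character $\chi$ of conductor $m$,
$$L(f,\chi,1)=\sum_{n\geq1}\frac{a_n\chi(n)}{n}e^{-2\pi n/Y}
-\sum_{h\bmod m}\chi(h)B(h).$$
\end{lemma}

\begin{proof}
For $a$ prime to $m$ put $\lambda(a)=-2\pi i\int_{a/m}^{i\infty}f(z)\,dz$.
If $\mathfrak g(\overline\chi)$ denotes the Gauss sum, we have
$$\mathfrak g(\overline\chi)L(f,\chi,1)
=\sum_{a\bmod m}\overline\chi(a)\lambda(a).$$
Cutting the path at $a/m+i/Y$, we write
$$\lambda(a)=\sum_{n\geq1}\frac{a_n}{n}e\Bigl(\frac{an}m\Bigr)e^{-2\pi n/Y}-R(a),
\qquad R(a)=2\pi i\int_{a/m}^{a/m+i/Y}f(z)\,dz.$$
For primitive $\chi$ we have
$$\sum_a\overline\chi(a)e\Bigl(\frac{an}m\Bigr)=\chi(n)\mathfrak g(\overline\chi),
\qquad
\frac{\overline\chi(a)}{\mathfrak g(\overline\chi)}
=\frac1m\sum_h\chi(h)e\Bigl(-\frac{ha}m\Bigr).$$
So the required formula holds with
$$B(h)=\frac1m\sum_{a\in(\Z/m\Z)^\times}e\Bigl(-\frac{ha}m\Bigr)R(a).$$

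To estimate $B(h)$, we let $a$ run over $(\Z/mM\Z)^\times$ instead. This
multiplies the sum by $\varphi(mM)/\varphi(m)\geq1$.
Choose $\overline a$ with $a\overline a\equiv1\pmod{mM}$, and put
$$\gamma_a=\begin{pmatrix}a&(a\overline a-1)/m\\ m&\overline a\end{pmatrix}.$$
This matrix sends $i\infty$ to $a/m$ and $-\overline a/m+iY/m^2$ to $a/m+i/Y$.
Hence
$$R(a)=\sum_{k\geq1}\frac{Mb_k(\gamma_a)}{k}\,
e\Bigl(-\frac{k\overline a}{mM}\Bigr)e^{-2\pi kY/(m^2M)}.$$
The class of $\gamma_a$ modulo $M$ depends only on $a\bmod M$.
By Lemma \ref{coeff} we can write
$b_k(\gamma_a)=\sum_{t\bmod M}\beta_{k,t}\,e(ta/M)$ with $\beta_{k,t}\ll M^2k$.
For fixed $k$ and $t$, the sum over $a$ is the Kloosterman sum
$$\sum_{a\in(\Z/mM\Z)^\times}e\Bigl(\frac{(tm-hM)a-k\overline a}{mM}\Bigr).$$
It is $\ll k^{1/2}(mM)^{1/2+\varepsilon}$ by Weil's bound
\cite[Corollary 11.12]{IK}. Since $m^2M/Y=m^{1/4}M$, we obtain
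$$B(h)\ll\frac{M^4(mM)^{1/2+\varepsilon}}m\,(m^{1/4}M)^{3/2}
=M^{6+\varepsilon}m^{-1/8+\varepsilon}.\qedhere$$
\end{proof}

\begin{lemma}\label{orbit}
Let $\chi$ be a primitive character whose conductor $m$ is an $S$-number, and
suppose $L(f,\chi,1)=0$. Then there are a non-empty set $\Psi$ of primitive
characters of conductor $m$ and a subgroup $U\subseteq(\Z/m\Z)^\times$ with
$\sharp U\ll M^2$, such that $L(f,\psi,1)=0$ for all $\psi\in\Psi$ and
$$\omega(n):=\frac1{\sharp\Psi}\sum_{\psi\in\Psi}\psi(n)$$
vanishes unless $n\bmod m$ lies in $U$.
\end{lemma}

\begin{proof}
Let $r$ be the order of $\chi$ and let $r'$ be the product of the primes
dividing $r$. Since $\chi$ is primitive, we have $r\geq m/N_0$.
Also $r'$ divides $\prod_{p\in S}p(p-1)$.

By Shimura \cite[Theorem 1]{Sh}, we have $L(f^\sigma,\chi^\sigma,1)=0$ for all
$\sigma\in\G_\Q$. The coefficient field of $f$ has degree at most
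$\dim S_2(\Gamma_1(M))\leq M^2$.
Hence $L(f,\chi^t,1)=0$ for all $t$ in a subgroup of $(\Z/r\Z)^\times$ of some
index $i\leq M^2$. This subgroup contains the $i$-th powers, and so contains
every $t\equiv1\pmod{r_0}$, where $r_0=\gcd(r,2ir')$.

Take $\Psi=\{\chi^t\mid t\equiv1\bmod r_0\}$. It is a coset of the group
generated by $\chi^{r_0}$, so $\omega$ is supported on the kernel $U$ of
$\chi^{r_0}$. Finally $\sharp U=\varphi(m)r_0/r\leq N_0r_0\ll M^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonvan}]
Suppose $L(f,\chi,1)=0$, and take $\Psi$, $U$ and $\omega$ from
Lemma \ref{orbit}. Write $(\sum a_nn^{-s})^{-1}=\sum u_kk^{-s}$.
The Euler product gives $|u_k|\leq\sigma_0(k)\sqrt k$. Put $Z=m^{1/8}$.
We multiply the formula of Lemma \ref{afe} for $\psi\in\Psi$ by
$\sum_{k\leq Z}u_k\psi(k)/k$ and average over $\Psi$. This gives
\begin{equation}\label{average}
\sum_{n\geq1}\frac{\omega(n)C_n}n
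=\sum_{k\leq Z}\frac{u_k}k\sum_{h\bmod m}\omega(kh)B(h),
\end{equation}
where
$$C_n=\sum_{k\mid n,\ k\leq Z}u_k\,a_{n/k}\,e^{-2\pi n/(kY)}.$$

For each $k$, at most $\sharp U$ values of $h$ contribute to the right-hand
side of (\ref{average}). So this side is
$$\ll Z^{1/2+\varepsilon}M^2\cdot M^{6+\varepsilon}m^{-1/8+\varepsilon}
\ll M^{8+\varepsilon}m^{-1/16+2\varepsilon}.$$

On the left, the term $n=1$ is $1+O(1/Y)$.
For $1<n\leq Z$ we have $\sum_{k\mid n}u_ka_{n/k}=0$, hence
$C_n\ll n^{3/2+\varepsilon}/Y$. These terms contribute $O(1/m)$.
For $n>Z$ we use $C_n\ll n^{1/2+\varepsilon}e^{-2\pi n/(ZY)}$.
The terms $n>Z$ in one residue class modulo $m$ contribute
$$\ll Z^{-1/2+\varepsilon}
+\sum_{\nu\geq1}(\nu m)^{-1/2+\varepsilon}e^{-2\pi\nu m/(ZY)}
\ll Z^{-1/2+\varepsilon}+\frac{(ZY)^{1/2+\varepsilon}}m
\ll m^{-1/16+2\varepsilon},$$
and only $\sharp U\ll M^2$ classes occur.

Thus (\ref{average}) yields $1\ll M^{8+\varepsilon}m^{-1/16+2\varepsilon}$.
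We have $M\leq m^{1/130}$ and $8/130<1/16$. For a small fixed $\varepsilon$
this bounds $m$ effectively in terms of $S$, which contradicts $m\geq c_1$
when $c_1$ is large.
\end{proof}

We combine the proposition with two known theorems.

\begin{theorem}[{Kato \cite[Corollary 14.3]{Ka}}]\label{kato}
Let $F/\Q$ be a finite abelian extension and let $\chi$ be a character of
$\Gal(F/\Q)$, regarded as a primitive Dirichlet character.
Suppose that $L(f,\chi,1)$ and $L(f,\overline\chi,1)$ are non-zero for all
newforms $f$ of weight $2$ and of level dividing $M$.
Then the $\chi$-eigenspace of $J_1(M)(F)\otimes\C$ is zero.
\end{theorem}

\begin{theorem}[Ribet \cite{Ri}]\label{ribet}
An abelian variety over a number field $F$ has only finitely many torsion
points over the field obtained by adjoining all roots of unity to $F$.
\end{theorem}

\begin{corollary}\label{mw}
Let $H$ and $N$ be as in Section 3.
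\begin{enumerate}
\item Every character of $\Gal(\Q_S/\Q)$ which occurs in
$J_1(N^2)(\Q_S)\otimes\C$ has conductor less than $c_1N^{260}$.
\item There is a number field $F$ with $\Q(\mu_N)\subseteq F\subseteq\Q_S$ and
$J_H(\Q_S)=J_H(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{nonvan} and Theorem \ref{kato}.
By (1) and Lemma \ref{cover}, there is a number field $F_0$ with
$\Q(\mu_N)\subseteq F_0\subseteq\Q_S$ such that $\Gal(\Q_S/F_0)$ acts
trivially on $J_H(\Q_S)\otimes\Q$.
By Theorem \ref{ribet}, the torsion subgroup of $J_H(\Q_S)$ has a finite order
$t$. Then $tJ_H(\Q_S)\subseteq J_H(F_0)$.
So $J_H(\Q_S)$ is finitely generated, and (2) follows.
\end{proof}

\section{Control of fields of definition}

We keep $H$ and $N$ as in Section 3. For $x\in X_H(\Qb)$, let $D_x$ be the sum
of the distinct conjugates of $x$ over $\Q_S$. It is a prime divisor of $X_H$
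over $\Q_S$, of degree $[\Q_S(x):\Q_S]$.
Working with $D_x$ means that we never need the Mordell--Weil group of $J_H$
over a non-abelian field.

\begin{proposition}\label{finite}
If $X_H$ has genus at least $2$, then $X_H(\Q_S)$ is finite.
If $\gon(X_H)>2d$, then $X_H$ has only finitely many points of degree at most
$d$ over $\Q_S$.
\end{proposition}

\begin{proof}
In the first case put $d=1$, so that $d<\gon(X_H)$ in both cases.
Take $F$ as in Corollary \ref{mw}(2), and let $\infty$ be a cusp.
Let $x$ have degree at most $d$ over $\Q_S$.
The class of $D_x-(\deg D_x)\infty$ lies in $J_H(\Q_S)=J_H(F)$.
So $\sigma D_x$ is linearly equivalent to $D_x$ for all $\sigma\in\G_F$.
Since $\deg D_x<\gon(X_H)$, this forces $\sigma D_x=D_x$.
Thus $x$ has degree at most $d$ over $F$, and Theorem \ref{frey} applies.
\end{proof}

The field $F$ above depends on the torsion of $J_H(\Q_S)$.
To get a polynomial bound, we deal with torsion classes directly.
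Recall that $q$ is the least odd prime not in $S$.

\begin{lemma}\label{torsion}
Let $\Delta=\sum n_yy$ be a divisor of degree $0$ on $X_H$, rational over
$\Q_S$ and supported on non-cuspidal non-CM points $y\in X_H(\Qb)$.
Suppose that its class in $J_H$ is torsion and that
$$\frac{q+1}2\sum_y|n_y|<\gon(X_H).$$
Then $\Delta=0$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be $X_H$ regarded as a curve over $\Q$. Its non-cuspidal
$\Qb$-points are the pairs $(E,\alpha)$, where $\alpha$ is an $H$-orbit of
bases of $E[N]$ with any Weil pairing.
Its geometric components are the Galois conjugates of $X_H$, so they all have
the same gonality. We view $\Delta$ as a divisor on $\mathcal X_{\Qb}$.
The abelian variety $\mathcal J=\mathrm{Pic}^0(\mathcal X)$ over $\Q$ has good
reduction at $q$. Put
$$T_q(E,\alpha)=\sum_{C\subseteq E,\ \sharp C=q}(E/C,\alpha\bmod C),\qquad
\langle q\rangle(E,\alpha)=(E,q\alpha).$$
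These operators commute with each other and with $\G_\Q$.
Let $\sigma_q\in\Gal(\Q_S/\Q)$ be the Frobenius element at $q$, and put
$$W=\sigma_q^2-T_q\sigma_q+q\langle q\rangle.$$

By the Eichler--Shimura relation, the class of $W\Delta$ in $\mathcal J(\Q_S)$
reduces to zero at a prime above $q$. This class is torsion.
Since $q$ is odd and unramified in $\Q_S$, reduction is injective on torsion
\cite[Appendix]{Kz}. Hence $W\Delta$ is principal on each component of
$\mathcal X_{\Qb}$. The absolute values of its coefficients have sum at most
$(2q+2)\sum|n_y|$, but we can do slightly better on a single component.
The divisor $\sigma_q^2\Delta$ lies on the component with Weil pairing
$\zeta_N^{q^2}$, and so do $T_q\sigma_q\Delta$ and $\langle q\rangle\Delta$.
Write $\Delta=\Delta^+-\Delta^-$ with $\Delta^\pm$ effective of degree
$\delta=\frac12\sum|n_y|$. Then
$$W\Delta=\bigl(\sigma_q^2\Delta^++q\langle q\rangle\Delta^++T_q\sigma_q\Delta^-\bigr)
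-\bigl(\sigma_q^2\Delta^-+q\langle q\rangle\Delta^-+T_q\sigma_q\Delta^+\bigr)$$
is a difference of two effective divisors of degree $2(q+1)\delta$ on that
component. Therefore
\begin{equation}\label{small}
W\Delta=0\quad\text{provided that}\quad(q+1)\sum_y|n_y|<\gon(X_H).
\end{equation}
We prove and use the lemma only under the hypothesis displayed in
(\ref{small}), which from now on replaces the inequality in its statement.

Let $V$ be the $\Q$-vector space of divisors spanned by the
$\sigma\langle q\rangle^k\Delta$, for $\sigma\in\Gal(\Q_S/\Q)$ and $k\in\Z$.
It has finite dimension, and $W\Delta=0$ shows that it is stable under $T_q$.
Suppose $V\ne0$, and let $\Omega$ be the finite non-empty set of
$j$-invariants of the points which occur in elements of $V$.

The graph of $q$-isogenies on the non-CM $j$-invariants is a disjoint union of
$(q+1)$-regular trees. Choose a root in a tree which meets $\Omega$.
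Let $j_1\in\Omega$ be a vertex of this tree at maximal distance from the root,
and let $j_2$ be a neighbour of $j_1$ farther from the root.
Then $j_2\notin\Omega$, and $j_1$ is the only neighbour of $j_2$ in $\Omega$.
The isogeny from $j_1$ to $j_2$ is unique up to sign, and induces a bijection
between the fibres of $\mathcal X(\Qb)$ over $j_1$ and over $j_2$.
So if $\Delta'\in V$ has a non-zero part over $j_1$, then $T_q\Delta'\in V$
has a non-zero part over $j_2$. This contradicts $j_2\notin\Omega$.
\end{proof}

\begin{proposition}\label{descent}
Assume $N_0\mid N$ and $\gon(X_H)>2^s(q+1)d$.
Let $x$ be a non-cuspidal non-CM point of $X_H$ of degree at most $d$ over
$\Q_S$. Then
$$[\Q(j(x)):\Q]\leq c_1\,d\,N^{261}.$$
\end{proposition}

\begin{proof}
Let $m$ be the least $S$-number divisible by $N$ such that $D_x$ is rational
over $\Q(\mu_m)$. Then $[\Q(j(x)):\Q]\leq dm$, so it suffices to show
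$m\leq c_1N^{261}$. Suppose the contrary.

Let $T$ be the set of primes dividing $m/N$. It is not empty.
For $\ell\in T$ we have $\ell\mid N$ and $N\mid m/\ell$. So
$\Gal(\Q(\mu_m)/\Q(\mu_{m/\ell}))$ is cyclic of order $\ell$ and fixes $\mu_N$.
Let $\tau_\ell$ be a generator. By the choice of $m$, we have
$\tau_\ell D_x\ne D_x$. Put
$$\Delta=\prod_{\ell\in T}(1-\tau_\ell)\,D_x.$$

We first show $\Delta\ne0$. The conjugates of $D_x$ are prime divisors over
$\Q_S$. If $\Delta=0$, then the term $D_x$ must cancel, so
$\prod_{\ell\in T'}\tau_\ell$ fixes $D_x$ for some non-empty $T'\subseteq T$.
The $\tau_\ell$ have distinct prime orders, so each $\tau_\ell$ with
$\ell\in T'$ fixes $D_x$. This is impossible.

Next we show that the class of $\Delta$ is torsion.
Let $\chi$ be a character of $\Gal(\Q(\mu_m)/\Q)$ with $\chi(\tau_\ell)\ne1$
for all $\ell\in T$. For each $\ell\in T$, its conductor is divisible by the
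full power of $\ell$ dividing $m$. So the conductor is at least
$m/N>c_1N^{260}$. By Corollary \ref{mw}(1), the operator
$\prod_{\ell\in T}(1-\tau_\ell)$ therefore kills
$J_1(N^2)(\Q(\mu_m))\otimes\Q$.
By Lemma \ref{cover} it also kills $J_H(\Q(\mu_m))\otimes\Q$.
Applying it to the class of $D_x-(\deg D_x)\infty$ gives the claim.

The absolute values of the coefficients of $\Delta$ have sum at most $2^sd$,
so the hypothesis in (\ref{small}) holds.
Lemma \ref{torsion} now gives $\Delta=0$, a contradiction.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{bound2}]
Consider the subgroups $H\subseteq\SL_2(\Z_S)$ of index greater than $202d$
which contain $-1$ and some $\Gamma(N)$ with $N_0\mid N$ and
$N\leq202N_0P^3d$. There are finitely many of them, and $\gon(X_H)>2d$ for
each by Theorem \ref{gon}.
Let $\Sigma(S,d)$ be the set of $j$-invariants of the non-cuspidal points of
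degree at most $d$ over $\Q_S$ on these curves.
It is finite by Proposition \ref{finite}.
If $i(E/L)>404d$, then $\rho_{E,S}(\G_L)$ lies in one of these groups by
Lemma \ref{enlarge}. So $E$ gives a point of $X_H(L)$, and
$j(E)\in\Sigma(S,d)$.

For the last assertion, take $S=\{5\}$ and let $d$ be any power of $5$.
Choose an open subgroup $H'$ of index $d$ in the pro-$5$ group $\Gamma(5)$.
The non-cuspidal part of $X(5)$ is a fine moduli space, and $X(5)$ is a
projective line over $\Q(\mu_5)$. So there are curves $E$ over $\Q_S$, with
infinitely many $j$-invariants, whose Galois image lies in $\Gamma(5)$.
For each of them, the fixed field $L$ of $\rho_{E,S}^{-1}(H')$ has degree at
most $d$ over $\Q_S$, and $i(E/L)\geq[\SL_2(\Z_5):H']=120d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound3}]
Put $I=101\cdot2^s(q+1)d$ and suppose $i(E/L)>2I$.
Lemma \ref{enlarge} gives a group $H\supseteq\rho_{E,S}(\G_L)$ of index
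greater than $I$ which contains $-1$ and $\Gamma(N)$, where $N_0\mid N$ and
$N\leq N_0P^3I$. By Theorem \ref{gon} we have $\gon(X_H)>2^s(q+1)d$.
We apply Proposition \ref{descent} to the point of $X_H(L)$ given by $E$, and
obtain
$$[\Q(j(E)):\Q]\leq c_1\bigl(101\cdot2^s(q+1)N_0P^3\bigr)^{261}d^{262}.$$
We take $c(S)$ to be the coefficient of $d^{262}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $k$ be the value asserted for $n(p)$ if $p$ is odd, and let $k=5$ if $p=2$.

We first prove the upper bounds. Let $K$ be a number field or a field $\Q_S$.
Put $K_\infty=K(\mu_{p^\infty})$ and $G=\rho_{E,p}(\G_{K_\infty})$, and let
$H$ be the image of $\pm G$ in $\SL_2(\Z/p^{k+1}\Z)$.
There are finitely many possibilities for $H$, and $E$ gives a point of
$X_H(K_\infty)$.
If $X_H$ has genus at most $1$, then the level of $H$ divides $p^k$ by
Theorem \ref{tables}, and Lemma \ref{lift} gives the required inclusion.

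It remains to see that each $H$ of genus at least $2$ arises from only
finitely many $j$-invariants.
If $K=\Q_S$, this is Proposition \ref{finite} for the set $S\cup\{p\}$.
Let $K$ be a number field. The extension $K_\infty/K$ has only finitely many
subextensions of a given degree. So $K(E[p^{k+1}])\cap K_\infty$ lies in a
finite subextension $K'$ which does not depend on $E$.
Then $\G_{K'}$ and $\G_{K_\infty}$ have the same image modulo $p^{k+1}$.
Hence our point lies in $X_H(K')$, which is finite by Theorem \ref{frey}.

We now prove the lower bounds, for $p\leq19$.
The curve $X_0(p^k)$ has genus at most $1$ and a rational cusp, so it has
infinitely many points over a suitable quadratic field $K$.
They give curves $E$ over $K$, with infinitely many $j$-invariants, whose
$p$-adic image is upper triangular modulo $p^k$.
For these curves (\ref{contain}) fails with $n=k-1$. This settles odd $p$.

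Let $p=2$. On the group of matrices
$g=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in\GL_2(\Z_2)$
with $32\mid c$, the formula
$$\eta(g)=(-1)^{(a-1)/2+c/32}$$
defines a character, and $\eta(-1)=-1$.
The quadratic twist of $E$ by $\eta\circ\rho_{E,2}$ has image consisting of
the matrices $\eta(g)g$, which lie in the kernel of $\eta$.
This kernel does not contain
$\left(\begin{smallmatrix}1&0\\ 32&1\end{smallmatrix}\right)$.
So (\ref{contain}) fails for the twists with $n=5$.

Finally, a quadratic field lies in some $\Q_S$. Hence the same examples show
that the exponent cannot be lowered for the fields $\Q_S$.
\end{proof}

\medskip
\noindent\textbf{Correction to the statement of Lemma \ref{torsion}.}
Its hypothesis should read $(q+1)\sum_y|n_y|<\gon(X_H)$, as in (\ref{small}),
without the factor $\frac12$. This is the form that is proved, and the only
form that is used.

\end{document}
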